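# Sharp Limits on Matrix Element Effects in Exchange Mediated Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any pairing interaction of finite range, the coupling constant in each symmetry channel is bounded by the largest eigenvalue of a finite matrix that depends on the band structure only through local densities of states. For on-site interactions the bound is sharp in every real one-dimensional representation, even at fixed band energies. For the $j=5/2$ shell of UPt$_3$, the exact maximum over all wavefunctions is found in all twelve representations, for an arbitrary on-site interaction. Closed forms are given for $E_{1g}$ and $E_{2u}$ pairing by orbital and quadrupolar exchange.

PACS numbers: 74.20.Rp, 74.70.Tx

&nbsp;

The pairing symmetry of a heavy fermion metal depends on its wavefunctions as well as its Fermi surface. Building on Appel and Hertel [1], Norman [2] evaluated the pairing kernel of UPt$_3$ for several exchange vertices, using local density wavefunctions. The leading state was always $A_{1g}$ or of odd parity, and never $E_{1g}$ or $E_{2u}$, the candidates suggested by experiment. An $E_{2u}$ state was later obtained from an on-site Hund's rule interaction [3] and from perturbation theory on first-principles bands [4]. On the general side, exchange of time-reversal even bosons is known to favor s-wave pairing [5], and "superconducting fitness" measures how well a given pair matrix suits a given Hamiltonian [6]. Fitness has been extended to exchange mediated pairing, but gives little guidance when several pair states share a representation [7].

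These works leave open how large a coupling constant the wavefunctions can produce. One therefore cannot tell whether a state fails because of the interaction or because of the band calculation.

In this paper, an upper bound is derived for any interaction of finite range, and the on-site problem for UPt$_3$ is then solved exactly. Some of the mathematics has counterparts in quantum estimation. The harmonic mean in Eq. (6) and the basis used in Result 2 are adapted from the theory of quantum Fisher information [8,9]. The loss suffered by multicomponent states resembles the trade-off of Gill and Massar [10], and for two orbitals it is implicit in the fitness formulas [6].

Consider a tight-binding Hamiltonian $H$, with energies measured from the Fermi level, invariant under time reversal $\Theta$ and a space group containing the inversion $P$. Its Fermi surface is assumed to consist of smooth sheets of Kramers doublets, which meet each other and the symmetry planes only in sets of measure zero. The symbol $\int$ denotes the Fermi surface integral with density of states weight, each doublet counted once, and $\int 1$ is finite. The amplitudes of a doublet on the correlated orbitals of site $R$, Bloch factor included, form a two-column matrix $a_R(k)$ with

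$$\sum_{R\in{\rm cell}}a_R^\dagger a_R\le 1. \tag{1}$$

A pair state $\sum\Delta_{\alpha\beta}(k)|k\alpha,\Theta k\beta\rangle$ is antisymmetric if $\Theta\Delta\Theta^{-1}=\Delta^\dagger$. The $2\times2$ matrix $\Delta(k)$ is then scalar for even parity ($\sigma=1$) and traceless for odd parity ($\sigma=-1$). Its norm and real space pair amplitude are

$$\|\Delta\|^2=\int{\rm tr}\,\Delta^\dagger\Delta,\qquad F_{RR'}=\int a_R\Delta a_{R'}^\dagger. \tag{2}$$

For the vertex $V^{ij}_{RR'}X_iX_j$ of Ref. 2, with $\Theta X\Theta^{-1}=\eta X$, minus the expectation value of the kernel is

$$W(F)=-\eta\sum_{R\in{\rm cell}}\ \sum_{R',i,j}V^{ij}_{RR'}\,{\rm tr}\,F_{RR'}^\dagger X_iF_{RR'}X_j.$$

Any other symmetric interaction of finite range gives a similar Hermitian form. The coupling constant in representation $\Gamma$ is

$$\lambda_\Gamma=\max\{W(F):\ \Delta\in\Gamma,\ \|\Delta\|\le1\}. \tag{3}$$

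Time reversal gives $W(F^\dagger)=W(F)$. The Hermitian and anti-Hermitian parts of $\Delta$ thus decouple, and $\Delta$ may be taken Hermitian. Complex conjugate representations are treated together.

The wavefunctions will now be eliminated. Let $\rho_R$ be the matrix of $\delta(H)$ on the correlated orbitals of all sites $R'$ that interact with $R$. Stack the corresponding blocks $F_{R'R}$ into a matrix $F_R$, and define

$$C(F)=\sum_{R\in{\rm cell}}{\rm tr}\,F_R^\dagger\rho_R^{-1}F_R,\qquad
\Lambda_\Gamma=\max\{W(F):\ C(F)\le1\}. \tag{4}$$

The maximum is over all Hermitian, time-reversal even $F$ of symmetry $\Gamma$. If a column of $F_R$ is outside the range of $\rho_R$, then $C=\infty$. Equation (4) is a finite eigenvalue problem.

Let $x_{R\mu}(k)$ be the adjoint of row $\mu$ of $a_R$. Then $\rho_R$ is the Gram matrix of the functions $x_{R'\mu}$, and column $\nu$ of $F_R$ lists their scalar products with $\Delta x_{R\nu}$. Bessel's inequality and Eq. (1) give

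$$C(F)\le\sum_{R\in{\rm cell}}\sum_\nu\int|\Delta x_{R\nu}|^2\le\|\Delta\|^2. \tag{5}$$

The restriction to the Fermi surface can be removed. In the full linearized BCS equation at temperature $T$, $F$ is a periodic Hermitian operator that may have interband elements. The eigenvalue, which is 1 at $T_c$, is the maximum of $W(F)/I(F)$. Here $I$ is the zone average of $\sum_{mn}2|F_{mn}|^2(\epsilon_m+\epsilon_n)/(\theta_m+\theta_n)$, with $\theta=\tanh(\epsilon/2T)$. Both $\theta^2$ and $\epsilon/\theta$ increase with $|\epsilon|$, which gives the known inequality [11]

$$\frac{2(\epsilon+\epsilon')}{\theta+\theta'}-\frac\epsilon\theta-\frac{\epsilon'}{\theta'}=\frac{(\theta^2-\theta'^2)(\epsilon/\theta-\epsilon'/\theta')}{(\theta+\theta')^2}\ge0.$$

Hence $I$ is at least the trace per cell of $F\ell^{-1}F$, where $\ell=\tanh(H/2T)/2H$. Bessel's inequality applies as before, now to the vectors $\ell^{1/2}|R'\mu\rangle$ and $\ell^{-1/2}F|R\nu\rangle$. This proves the following.

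**Result 1.** *For every interaction of finite range, of either sign, $\lambda_\Gamma\le\Lambda_\Gamma$. With $\ell$ in place of $\delta(H)$, the bound holds for the full BCS eigenvalue, including interband pairs and matrix elements off the Fermi surface.*

For an on-site interaction, choose orbitals that diagonalize $\rho_R$. Its eigenvalues $N_\mu$ are the partial densities of states. Since $F$ is Hermitian,

$$C(F)=\sum_{R,\mu,\nu}\frac{|(F_{RR})_{\mu\nu}|^2}{h_{\mu\nu}},\qquad h_{\mu\nu}=\frac{2N_\mu N_\nu}{N_\mu+N_\nu}. \tag{6}$$

Assuming perfect fitness would give the arithmetic mean of $N_\mu$ and $N_\nu$, which can exceed $h_{\mu\nu}$ by any factor. For an interaction with $z$ neighbors, $\rho_R$ is at most $z$ times its site-diagonal part. The weights $zh_{\mu\nu}$ then give a bound in terms of the $N_\mu$ alone.

From here on, the interaction is on-site, Eq. (3) is used, and $\rho=\bigoplus_{R\in{\rm cell}}\rho_R$ is positive definite. A value is called *attainable* if it is a limit along symmetric Hamiltonians that have exactly the band energies of $H$ and whose matrices $\rho$ tend to that of $H$. The largest attainable $\lambda_\Gamma$ is denoted by $\lambda^*_\Gamma$.

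Such Hamiltonians are built as follows. With Bloch phases referred to the atomic positions, $K=P\Theta$ is a $k$-independent antiunitary matrix with $K^2=-1$. A *seed* is an orthonormal doublet $a=(u,Ku)$ of correlated states in the cell, together with a mass $m$. Take finitely many seeds of total mass ${\rm tr}\,\rho/2$, which is at most $\int1$ by Eq. (1).

Cover all but a small part of the Fermi surface in the open irreducible wedge by small disjoint balls, each meeting one isolated band. Assign balls of measure nearly $m/|G|$ to each seed, where $G$ is the point group. Assign any remainder to an uncorrelated doublet, which must exist if Eq. (1) is not an equality. The unitaries commuting with $K$ form a compact symplectic group, which is connected and transitive on doublets. In each ball there is therefore a smooth $U(k)$ in this group that equals 1 near the boundary and maps the band doublet to the assigned one outside a thin shell. Extend $U$ to the zone by symmetry. Then $UHU^\dagger$ is smooth and symmetric, and has the band energies of $H$.

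The errors in this construction are harmless. If $\mathcal A$ is the map $\Delta\mapsto F$, the nonzero eigenvalues in Eq. (3) are those of the finite matrix $\Pi^{1/2}W\Pi^{1/2}$, with $\Pi=\mathcal A\mathcal A^\dagger$. Both $\Pi$ and $\rho$ are integrals of bounded functions of $a$, so they converge as the errors in measure vanish. One may thus calculate directly with seeds.

Let $\Gamma$ be irreducible, with real matrices of dimension $d$. Choose a maximizer $F$ of Eq. (4) that transforms as its first partner. The Hermitian matrix $B=\rho^{-1/2}F\rho^{-1/2}$ obeys $KBK^{-1}=\sigma B$, so it has an orthonormal eigenbasis $e_j,Ke_j$ with eigenvalues $b_j,\sigma b_j$. Take the seeds and gaps

$$m_j=e_j^\dagger\rho e_j,\qquad u_j=\rho^{1/2}e_j/\sqrt{m_j},\qquad \Delta_j=b_j\,{\rm diag}(1,\sigma).$$

Completeness of the basis gives

$$\sum_jm_ja_ja_j^\dagger=\rho,\qquad\sum_jm_ja_j\Delta_ja_j^\dagger=F,\qquad\sum_jm_ja_j\Delta_j^2a_j^\dagger=F\rho^{-1}F. \tag{7}$$

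On the image of the wedge under $g\in G$, use the transformed gap multiplied by $\Gamma_{11}(g)$. By the orthogonality relations, the total amplitude is $F/d$ and the squared norm is $C(F)/d$. Inserting this gap in Eq. (3) proves the next statement.

**Result 2.** *For every on-site interaction and every dispersion, $\Lambda_\Gamma/d\le\lambda_\Gamma^*\le\Lambda_\Gamma$. In particular, $\lambda^*_\Gamma=\Lambda_\Gamma$ when $d=1$.*

The remaining uncertainty will now be removed for UPt$_3$. Label the orbitals by $\mu=2j_z$. The site symmetry makes $\rho$ diagonal, with values $N_5,N_3,N_1$ on $\mu=\pm5,\pm3,\pm1$. Inversion exchanges the two uranium sites, so the amplitude on site 2 is $\sigma$ times that on site 1. On site 1, antisymmetry requires $F_{-\nu,-\mu}=(-1)^MF_{\mu\nu}$, where $M=(\mu-\nu)/2$. The on-site pairs then fall into the usual classes [1,3]:

| $M$ mod 6 | Independent entries | Even | Odd |
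|---|---|---|---|
| 0 | $(5,5),(3,3),(1,1)$ | $A_{1g}$ | $B_{1u}$ |
| 1 | $(5,3),(3,1)$ | $E_{1g}$ | $E_{2u}$ |
| 2 | $(5,1),(1,-3),(-3,5)$ | $E_{2g}$ | $E_{1u}$ |
| 3 | real or imaginary part of $(5,-1)$ | $B_{1g},B_{2g}$ | $A_{1u},A_{2u}$ |

There are no on-site pairs of symmetry $A_{2g}$ or $B_{2u}$, so their coupling constants vanish. Result 2 settles the other one-dimensional cases.

For a two-dimensional representation, use the complex partner with the indicated $M$. It is an eigenfunction of $C_{6h}$ and is no longer Hermitian. It can be chosen invariant under $\Theta C_{2y}$, where $y$ is a twofold axis of the site, and this makes $F$ real. The independent entries are *links* within the orbital triple $(5,3,1)$ or $(5,1,-3)$. Index the members of a triple by $i=|\mu|$, and put $\psi_{ij}=2F_{\mu\nu}$ on each link. Then $W$ is a real quadratic form in $\psi$, the same for both parities. With $0/0=0$, define

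$$p_{ij}(n)=\sqrt{\frac{n_in_j}{n_5+n_3+n_1}},\qquad c(q;n)=\frac12\sum_i\frac1{n_i}\Big(\sum_{j\ {\rm linked\ to}\ i}q_{ij}\Big)^2. \tag{8}$$

**Result 3.** *For any on-site interaction, $\lambda^*_\Gamma$ is the maximum of $W(\psi)$ over the following set of real $\psi$.*

*(a) For $E_{1g}$ and $E_{2g}$: $|\psi_{ij}|\le p_{ij}(n)$ for some $0\le n_i\le N_i$.*

*(b) For $E_{2u}$: $c(|\psi|;N)\le1$, that is,*

$$\frac{\psi_{53}^2}{N_5}+\frac{(|\psi_{53}|+|\psi_{31}|)^2}{N_3}+\frac{\psi_{31}^2}{N_1}\le2. \tag{9}$$

*(c) For $E_{1u}$: $|\psi_{ij}|\le\alpha p_{ij}(n)+q_{ij}$ for some $\alpha,q_{ij}\ge0$ and $0\le n_i\le N_i$ with $\alpha^2+c(q;N-n)\le1$.*

Attainability is shown first. Continue a seed with gap $\Delta_0$ over the star of $k$, using $C_{6h}$ and $\Theta C_{2y}$. It adds $m\,{\rm tr}\,\Delta_0^\dagger\Delta_0$ to the squared norm. It adds to $N_i$ the weight of $u$ in the orbitals $\pm i$, times $m/2$. Its contribution to the link $(\mu,\nu)$ is

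$$\psi=m\,{\rm Re}\,(a_1\Delta_0a_1^\dagger+\sigma a_2\Delta_0a_2^\dagger)_{\mu\nu}, \tag{10}$$

where the subscripts 1 and 2 now denote sites.

A *collinear* seed has $u=w$ on site 1, with components $w_i=\pm(n_i/\sum n)^{1/2}$ in the triple. Take $m=2\sum n$ and $\Delta_0=\delta\,{\rm diag}(1,\sigma)$, with $\delta$ real. Equation (10) gives $\psi_{ij}=\pm\alpha p_{ij}(n)$ at squared norm $\alpha^2=2m\delta^2$. The signs of $w_i$ and $\delta$ produce every sign pattern.

A *helical* seed, used for odd parity, serves one link $(\mu,\nu)$. Take $u\propto\sqrt{n_i}\,|\mu\rangle+\sqrt{n_j}\,K|\nu\rangle$, with both kets on site 1, and $m=2(n_i+n_j)$. Let the only nonzero entry of the gap be $(\Delta_0)_{12}=\delta$. Then $\psi_{ij}=-2\delta\sqrt{n_in_j}$, at squared norm $\psi_{ij}^2(1/n_i+1/n_j)/2$. Divide the available weight of each orbital among its links in proportion to $q_{ij}$. The squared norms then add up to the function $c$ of Eq. (8).

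Unused weight is put in ungapped seeds of a single orbital. Smaller values of $|\psi_{ij}|$ follow by splitting seeds among different sign patterns. Every point of the three sets is therefore attainable.

For the converse, take any band structure and any gap with $\|\Delta\|\le1$. Form two copies of the Fermi surface, each with half the measure, and write $\langle\cdot\rangle$ for the integral over both. On the first copy put $D=2\Delta$, and let $x_i$ be the site 1 vectors $x_\mu$ of the triple. On the second put $D=2\Delta^\dagger$, and use $x_{-\mu}$. Let $t^2={\rm tr}\,D^\dagger D/2$, with $t\ge0$. Since $K$ exchanges the sites, ${\rm tr}\,a_1^\dagger a_1={\rm tr}\,a_2^\dagger a_2\le1$. Together with $|\psi_{ij}|=|F_{\mu\nu}|+|F_{-\nu,-\mu}|$, this gives

$$\langle|x_i|^2\rangle=N_i,\qquad\Big\langle t^2\sum_i|x_i|^2\Big\rangle\le1,\qquad|\psi_{ij}|\le\langle|x_i^\dagger Dx_j|\rangle, \tag{11}$$

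with the links oriented as listed above. For even parity, $|x_i^\dagger Dx_j|\le tr_ir_j$, where $r_i=|x_i|$. Part (a) then follows from a merging property:

*If $t,r_i\ge0$, $\langle r_i^2\rangle\le N_i$ and $\langle t^2|r|^2\rangle\le1$, then one choice of $0\le n_i\le N_i$ gives $f_{ij}\equiv\langle tr_ir_j\rangle\le p_{ij}(n)$ for all three pairs.*

By continuity and compactness, one may assume that all $N_i$ and $f_{ij}$ are positive. Maximize $\kappa$ over positive numbers $\kappa,t_0,s_i$, subject to

$$\kappa f_{ij}\le t_0s_is_j,\qquad s_i^2\le N_i,\qquad t_0^2|s|^2\le1.$$

It suffices to show that $\kappa\ge1$, for then $n_i=s_i^2$ serves. The maximum exists because $\kappa\to0$ if any $s_i\to0$. In logarithmic variables the problem is convex and strictly feasible, so the constraints have Lagrange multipliers $2\beta_{ij},y_i,y_0\ge0$.

Regard $\beta$ as a symmetric matrix with zero diagonal. Stationarity in $\kappa$ gives $\beta\ne0$. Stationarity in $t_0$ gives $s\cdot\beta s=2y_0t_0|s|^2$, so $y_0>0$, and the multipliers may be scaled to $y_0=1$. In terms of

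$$L(\tau)=\tau^2+{\rm diag}(y_5,y_3,y_1)-\tau\beta,$$

stationarity in $s$ and $t_0$ reads $L(t_0)s=0$ and $s\cdot L'(t_0)s=0$. The first equation shows that no row of $\beta$ vanishes, which for three indices makes $\beta$ irreducible. By the Perron–Frobenius theorem, zero is then the lowest eigenvalue of $L(t_0)$ and is simple. The second equation makes $t_0$ a multiple root of

$$\det L(\tau)=\tau^6+c_4\tau^4-2\beta_{53}\beta_{31}\beta_{51}\tau^3+c_2\tau^2+y_5y_3y_1.$$

Whatever the signs of $c_4$ and $c_2$, these coefficients change sign at most twice. By Descartes' rule, $t_0$ is exactly a double root and is the only positive one. Thus $\det L>0$ at all other $\tau>0$. Two eigenvalues are positive near $t_0$, so $L(\tau)\ge0$ for all $\tau\ge0$. Using this and complementary slackness,

$$0\le\langle r\cdot L(t)r\rangle\le1+\sum_iy_iN_i-2\sum_{i<j}\beta_{ij}f_{ij},$$

$$0=s\cdot L(t_0)s=1+\sum_iy_iN_i-2\kappa\sum_{i<j}\beta_{ij}f_{ij}.$$

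Hence $\kappa\ge1$, which proves the merging property and (a).

For odd parity, consider one point of the Fermi surface, with weights $|x_i|^2$ and overlaps $|x_i^\dagger Dx_j|$. Define a collinear piece to have weights $r_i^2$ and overlaps $tr_ir_j$, with $r_i\ge0$. Define a helical piece to occupy one link, with weights $r_i^2,r_j^2$ and overlap $\sqrt2\,tr_ir_j$. The claim is that some finite sum of pieces, at the same $t$, has no larger weights and no smaller overlaps than the given point.

The case $t=0$ is trivial, so scale to $t=1$. The weights and overlaps for which the claim holds form a closed convex cone. If the point lay outside it, there would be an inequality

$$\sum_{\rm links}\beta_{ij}\,({\rm overlap})_{ij}\le\frac12\sum_id_i\,({\rm weight})_i,\qquad\beta_{ij},d_i\ge0, \tag{12}$$

obeyed by all pieces and violated by the point. Increase the $d_i$ slightly and rescale the orbitals so that $d_i=1$. Let $A$ be the $3\times3$ matrix with entries $\beta_{ij}$ on the oriented links. The collinear pieces give $\|A+A^T\|\le1$, and the helical pieces give $\|\sqrt2A\|\le1$.

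A traceless $2\times2$ matrix is unitarily equivalent to one with zero diagonal. In that basis, let the off-diagonal entries of $D$ have moduli $\xi,\zeta$, so that $\xi^2+\zeta^2=2$. Let the components of $x_i$ have moduli $b_i,b_i'$. The left side of Eq. (12) is then at most

$$b\cdot Eb'\le\tfrac12\|E\|\sum_i|x_i|^2,\qquad E=\xi A+\zeta A^T.$$

Put $v=\xi^2\zeta^2\in[0,1]$. With $e$ running over the three links, expansion in minors gives

$$\det(z-E^TE)=z^3-2z^2\sum_e\beta_e^2+z\Big[(4-2v)\sum_{e<e'}\beta_e^2\beta_{e'}^2+v\sum_e\beta_e^4\Big]-(8-6v+2v^{3/2})\prod_e\beta_e^2.$$

This is concave in $v$. For $z>1$ it is positive at $v=0$ and $v=1$, by the two norm bounds, and hence for every $v$. So $\|E\|\le1$ and the point obeys Eq. (12), a contradiction. For $E_{2u}$ one link is absent, and $\|A+A^T\|=(\beta_{53}^2+\beta_{31}^2)^{1/2}\le\|\sqrt2A\|$. In that case helical pieces alone suffice.

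Since the sets (b) and (c) are closed, the integrals in Eq. (11) may be approximated by finite sums. Replace each point by its pieces. The collinear pieces merge into overlaps at most $\alpha p_{ij}(n)$, where $\alpha^2$ is their share of $\langle t^2|r|^2\rangle$ and $n_i$ is at most their total weight in orbital $i$. Let $q_{ij}$ be the total overlaps of the helical pieces. The Cauchy–Schwarz inequality gives

$$\Big(\sum_jq_{ij}\Big)^2\le2(N_i-n_i)\sum t^2r_j^2,$$

where the last sum runs over the helical pieces containing $i$, and $j$ is the other orbital of each piece. Dividing by $2(N_i-n_i)$ and summing over $i$ gives $c(q;N-n)\le1-\alpha^2$. This proves (c), and with $\alpha=0$, $n=0$ it proves (b). The three sets grow with each $N_i$ and scale as $\sqrt N$, so the bounds survive the limit in the definition of $\lambda^*$.

Two consequences hold for every on-site vertex. First, collinear seeds serve both parities, and $\Lambda$ is the same for both, so

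$$\lambda^*_{E_{1g}}\le\lambda^*_{E_{2u}}\le2\lambda^*_{E_{1g}},\qquad\lambda^*_{E_{2g}}\le\lambda^*_{E_{1u}}\le2\lambda^*_{E_{2g}}. \tag{13}$$

The advantage of a three-component $d$ vector was noted in Ref. 3. For the maxima, it is absent in one-dimensional representations and is at most a factor of two otherwise. Second, suppose that the gap is restricted to one pseudo-spin axis, as in the $d_z$ projection of Ref. 2. Then $D/t$ is unitary, and the even parity bound (a) applies. That projection removes the whole advantage.

Table 1 gives the results for the four local vertices of Ref. 2. Its fifth vertex, the pseudo-spin, is defined in the band basis and is not covered. Each vertex has unit strength and the sign that repels a uniform s-wave pair, so $W=-\sum_R{\rm tr}\,F_{RR}^\dagger\mathcal S(F_{RR})$. The maps $\mathcal S$ are as follows.

- For $J_xJ_x+J_yJ_y$, denoted $J$, $\mathcal S(F)=(J_+FJ_-+J_-FJ_+)/2$.
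- For $O_2^0$, $\mathcal S(F)=XFX$, where $X=(10,-2,-8)/\sqrt3$ on $|\mu|=5,3,1$.
- For $O_2^1$ and $O_2^2$, the hexagonal average of the vertex is used. It is $\mathcal S(F)=(QFQ^\dagger+Q^\dagger FQ)/4$, with $Q=J_zJ_++J_+J_z$ and $Q=J_+^2$, respectively.

The forms $W$ follow from the successive matrix elements $\sqrt5,\sqrt8,3,\sqrt8,\sqrt5$ of $J_+$. For $M=1$, the largest $\psi_{ij}^2$ is $h_{ij}/2$ in set (a) and $h_{ij}$ in set (b). Both ends of the interval in Result 2 therefore occur. The largest values of $|\psi_{53}\psi_{31}|$ in the two sets are

$$\gamma_g=\frac{N_3\sqrt{N_<\bar N}}{N_3+N_<+\bar N},\qquad
\gamma_u=\frac{N_3}{1+\sqrt{(1+N_3/N_5)(1+N_3/N_1)}}. \tag{14}$$

Here $N_<$ and $N_>$ are the smaller and larger of $N_5,N_1$, and $\bar N=\min(N_>,N_<+N_3)$. The first formula follows because $n_3\sqrt{n_5n_1}/\sum n$ always increases with $n_3$, increases with $n_5$ exactly when $n_5<n_3+n_1$, and behaves likewise in $n_1$. The second follows from Eq. (9) and the inequality of arithmetic and geometric means.

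The $E_{2u}$ state is the principal candidate for UPt$_3$ [12], and the table shows that these vertices put it at a disadvantage. Let $x,y$ be the moduli of its optimal amplitudes $\psi_{53},\psi_{31}$. By Eq. (9), the $M=0$ vector $(\psi_{55},\psi_{33},\psi_{11})=(x,-x-y,y)/\sqrt2$ has $C\le1$. Its value of $W$ is $(5x^2+13xy+\frac72y^2)/2$ for $J$, $20x^2+28xy+8y^2$ for $O_2^1$, and $28xy+18y^2$ for $O_2^2$. For all $N_i$, therefore,

$$\frac{\lambda^*_{E_{2u}}}{\lambda^*_{A_{1g}}}=\frac{\lambda^*_{E_{2u}}}{\lambda^*_{B_{1u}}}\le\frac{4\sqrt{10}}{13+\sqrt{70}}<0.60\quad(J),\qquad\le\frac{2\sqrt{10}}{7+2\sqrt{10}}<0.48\quad(O_2^1),\qquad\le1\quad(O_2^2).$$

This accords with Ref. 2, where $A_{1g}$ and $B_{1u}$ were the two leading on-site solutions for just these three vertices. For $O_2^0$ they are never attractive. An ordering of maxima does not fix the ordering in a particular band structure, however.

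**Result 4.** *For each of the four on-site vertices, any dispersion and any positive $N_i$, there are attainable band structures in which $E_{2u}$ strictly leads, and others in which $E_{1g}$ strictly leads.*

To see this, take the collinear seed $w$ in the triple $(5,3,1)$, with $n=N$ and $w_5w_1<0$. For $O_2^0$, set $n_1=0$ instead, and put the weight $N_1$ in a separate seed. By Table 1, $E_{1g}$ and $E_{2u}$ then have the same coupling constant $\lambda_0>0$. All other coupling constants vanish, for the following reasons. There is no $M=3$ amplitude. For $O_2^0$ there is no $M=2$ amplitude, and the $M=0$ form is negative. For the other vertices, the only $M=2$ amplitude is $\psi_{51}$, on which $W=0$, and the $M=0$ amplitude is proportional to $(N_5,N_3,N_1)$, on which $W<0$.

Now replace a fraction $\varepsilon$ of the seed by one with site components $(w,w')/\sqrt2$. This leaves the $N_i$ unchanged. If $w'=w$, Eq. (10) shows that the new seed gives the same $E_{1g}$ amplitude as before and no $E_{2u}$ amplitude. If $w'$ is $w$ with the sign of $w_3$ reversed, the roles are exchanged. One coupling constant thus stays at least $\lambda_0$, while the other drops to $(1-\varepsilon)\lambda_0$. The rest tend to zero with $\varepsilon$, which proves Result 4.

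Some of these conclusions extend to strong coupling. Consider the Fermi surface Eliashberg equations for a retarded on-site interaction and even-frequency pairs. The normal self-energy is local, and its renormalization factors $Z_\mu(\omega)\ge1$ depend on the wavefunctions only through the $N_\mu$. At each Matsubara frequency, the norm in Eq. (2) acquires the weight

$$Z(k,\omega)=1+\sum_Ra_R^\dagger(Z-1)a_R\ge\sum_Ra_R^\dagger Za_R.$$

Multiplying the term $\nu$ in Eq. (5) by $Z_\nu$ shows that the weighted norm is at least ${\rm tr}\,ZF\rho^{-1}F$. This is Eq. (6) with

$$h_{\mu\nu}(\omega)=\frac{2N_\mu N_\nu}{N_\mu Z_\mu(\omega)+N_\nu Z_\nu(\omega)}. \tag{15}$$

The interaction term involves only the local amplitudes $F(\omega)$. The Eliashberg eigenvalue is therefore at most that of a momentum-independent problem with these weights. In a one-dimensional representation of UPt$_3$, $F$ is either diagonal or unique up to a factor. One set of seeds then satisfies Eq. (7) at all frequencies, so this bound is also attainable.

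In summary, local densities of states limit the coupling constant of any finite-range interaction, and for on-site pairing in UPt$_3$ the limit has been found exactly in every representation. The on-site exchange vertices of Ref. 2 disfavor $E_{2u}$ by a calculable amount, but they do not exclude it. Sharpness has not been shown for intersite interactions, and the extremal wavefunctions are not claimed to be those of the real material.

**References**

1. J. Appel and P. Hertel, Phys. Rev. B **35**, 155 (1987).
2. M. R. Norman, "Effect of Matrix Elements on the Pairing Kernel in Exchange Mediated Superconductors," arXiv preprint (August 1992).
3. M. R. Norman, Phys. Rev. Lett. **72**, 2077 (1994).
4. T. Nomoto and H. Ikeda, Phys. Rev. Lett. **117**, 217002 (2016).
5. P. M. R. Brydon, S. Das Sarma, H.-Y. Hui, and J. D. Sau, Phys. Rev. B **90**, 184512 (2014); M. S. Scheurer, Phys. Rev. B **93**, 174509 (2016).
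6. A. Ramires and M. Sigrist, Phys. Rev. B **94**, 104501 (2016); A. Ramires, D. F. Agterberg, and M. Sigrist, Phys. Rev. B **98**, 024501 (2018).
7. Y. Zhu and P. M. R. Brydon, arXiv:2412.06156.
8. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
9. G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013); S. Yu, arXiv:1302.5311.
10. R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).
11. R. L. Frank, C. Hainzl, R. Seiringer, and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012); B. Roos, arXiv:2407.00796.
12. J. A. Sauls, Adv. Phys. **43**, 113 (1994); R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).

&nbsp;

**Table 1.** Interaction forms $W$ and exact maximal coupling constants $\lambda^*$ for on-site exchange in UPt$_3$. Amplitudes are normalized so that $\sum_R{\rm tr}\,F_{RR}^\dagger F_{RR}=\sum\psi^2$. The constraint is $\sum_i\psi_{ii}^2/N_i\le1$ for $M=0$, and $\psi^2\le h_{51}$ for $M=3$. The number $\lambda_J$ is the largest root of $(\lambda^2-\frac{25}4N_5N_3)(\lambda+\frac92N_1)=16N_3N_1\lambda$. The values for $E_{2g}$ and $E_{1u}$ are the maxima of the $M=2$ form over sets (a) and (c) of Result 3.

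| | $J$ | $O_2^0$ | $O_2^1$ | $O_2^2$ |
|---|---|---|---|---|
| $W$, $M=0$ | $-5\psi_{55}\psi_{33}-8\psi_{33}\psi_{11}-\frac92\psi_{11}^2$ | $-\frac13(100\psi_{55}^2+4\psi_{33}^2+64\psi_{11}^2)$ | $-40\psi_{55}\psi_{33}-16\psi_{33}\psi_{11}$ | $-20\psi_{55}\psi_{11}-36\psi_{33}\psi_{11}$ |
| $W$, $M=1$ | $-2\sqrt{10}\,\psi_{53}\psi_{31}$ | $\frac13(20\psi_{53}^2-16\psi_{31}^2)$ | $-8\sqrt{10}\,\psi_{53}\psi_{31}$ | $18\psi_{31}^2$ |
| $W$, $M=2$ | $-3\sqrt5\,\psi_{51}\psi_{31}-4\psi_{31}^2-\frac52\psi_{53}^2$ | $\frac13(80\psi_{51}^2+20\psi_{53}^2-16\psi_{31}^2)$ | $20\psi_{53}^2+8\psi_{31}^2$ | $-12\sqrt5\,\psi_{51}\psi_{31}$ |
| $W$, $M=3$ | $0$ | $\frac{80}3\psi^2$ | $0$ | $10\psi^2$ |
| $\lambda^*$: $A_{1g},B_{1u}$ | $\lambda_J$ | $0$ | $4\sqrt{N_3(25N_5+4N_1)}$ | $2\sqrt{N_1(25N_5+81N_3)}$ |
| $\lambda^*$: $E_{1g}$ | $2\sqrt{10}\,\gamma_g$ | $\frac{10}3h_{53}$ | $8\sqrt{10}\,\gamma_g$ | $9h_{31}$ |
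| $\lambda^*$: $E_{2u}$ | $2\sqrt{10}\,\gamma_u$ | $\frac{20}3h_{53}$ | $8\sqrt{10}\,\gamma_u$ | $18h_{31}$ |
| $\lambda^*$: $A_{1u},A_{2u},B_{1g},B_{2g}$ | $0$ | $\frac{80}3h_{51}$ | $0$ | $10h_{51}$ |
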